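\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hec}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bp}{\boldsymbol{\pi}}
\newcommand{\HH}{H\!H}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\LL}{\mathrm{LL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Deg}{Deg}

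\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\renewcommand{\thesubsection}{\arabic{subsection}}

\begin{document}
\begin{center}
{\LARGE\bf The geometry of cyclotomic Markov traces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small
\begin{quote}
{\it Abstract.}
Webster and Williamson showed that the Hochschild homology of Soergel
bimodules gives a Markov trace on the Hecke algebra of a Weyl group, and
that its weights are Fourier transforms of Molien series. We show that this
is the case $\gamma=1$ of a theorem about an arbitrary, possibly twisted,
regular element $\gamma$. A periodic braid lifting $\gamma$ acts on the
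triply graded homology of the braids that commute with it. Its graded
supertrace is a Markov trace on a cyclotomic Hecke algebra of the complex
reflection group $C_W(\gamma)$. Up to sign, the weights are again Fourier
transforms of Molien series, now evaluated at the constituents of the
Deligne--Lusztig character of type $\gamma$.
\end{quote}}

\subsection{Introduction}

Jones \cite{Jo} obtained the HOMFLYPT polynomial from Ocneanu's trace on the
Hecke algebras of type $A$. Gomi \cite{Go} found an analogue of this trace
for every finite Coxeter group by prescribing its weights: one applies
Lusztig's Fourier transform to the Molien series of the group. For Weyl
groups, Webster and Williamson \cite{WW} explained Gomi's formula. They
defined a trace by the Hochschild homology of Soergel bimodules, proved the
Markov condition, and computed the weights using character sheaves.

The Fourier transform of the Molien series attaches a function
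$\varpi_\rho(q,t)$ to \emph{every} unipotent character $\rho$ of a finite
reductive group. The theorem of \cite{WW} interprets these functions only for
the principal series of a split group. In this paper we extend it to all the
series attached to regular elements.

Let $W$ be a Weyl group, $\phi$ an automorphism of its Dynkin diagram, and
$\gamma\in W\phi$ a regular element in the sense of Springer \cite{Sp}. The
centralizer $W_\gamma$ of $\gamma$ in $W$ is a complex reflection group. Its
braid group $\Br_\gamma$ maps to the braid group of $W$, and the image
commutes with a periodic lift $\bg$ of $\gamma$. Hence $\bg$ acts on the
Khovanov--Rozansky homology $H^*(\HH_*F_b)$ of each $b\in\Br_\gamma$. Here
$F_b$ is the Rouquier complex, and we write the internal degree as a
subscript.

\begin{defi}\label{def}
For $b\in\Br_\gamma$, put
\[
\Tr_\gamma(b)=\sum_{i,j,k}(-1)^iq^jt^k\,
\tr\bigl(\bg_*\,\big|\,H^i(\HH_kF_b)_j\bigr).
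\]
\end{defi}

Our main result is the following. Precise statements are given in Theorems
\ref{markov} and \ref{weights} and Corollary \ref{cyclotomic}.

\begin{theorem*}
Let $W$ be an irreducible Weyl group. For every regular element
$\gamma\in W\phi$, the function $\Tr_\gamma$ has these properties:
\begin{itemize}
\item It is a trace on a cyclotomic Hecke algebra of $W_\gamma$.
\item It satisfies a Markov condition for every maximal parabolic subgroup of
$\Br_\gamma$.
\item Its expansion in irreducible characters is
\[
\Tr_\gamma=\sum_{\chi\in\Irr W_\gamma}
\epsilon_\chi\,\varpi_{\rho_\chi}(q,t)\,\chi_q ,
\]
where $\epsilon_\chi=\pm1$ and $\sum_\chi\epsilon_\chi\chi(1)\rho_\chi$ is the
Deligne--Lusztig character of type $\gamma$.
\end{itemize}
\end{theorem*}

For $\gamma=1$ we recover the Markov condition and the expansion of
\cite{WW}, and so Gomi's trace. For $\gamma=\phi$ we obtain the Hecke
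algebras with unequal parameters of quasi-split groups, such as type $F_4$
with parameters $(q,q^2)$. Other regular elements give the groups $G(d,1,m)$
and $G(2d,2,m)$, and
\[
G_4,\ G_5,\ G_8,\ G_9,\ G_{10},\ G_{16},\ G_{25},\ G_{26},\ G_{31},\ G_{32}.
\]
For example, a regular element of order $3$ in type $E_8$ gives a Markov
trace on a cubic quotient of dimension $155520$ of the group algebra of the
five-strand braid group. Some of its weights come from cuspidal characters.
\medskip

The work following \cite{WW} has mostly concerned real reflection groups.
Lasy \cite{Las} and Rouquier \cite{Ro} proved the Markov condition for the
Hochschild homology of all finite Coxeter groups, and Gomi's formula for it
is known in dihedral types \cite{LasT,Li}. Bezrukavnikov and Tolmachov
\cite{BT} and Trinh \cite{Tr} refined the geometry. For the infinite series
there are algebraic constructions of Markov traces with arbitrary parameters
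\cite{La,TZ}, and formulas for their weights \cite{Or,GIM}; see also
\cite{LasT} for Gomi's formula and the imprimitive groups. We know of no
earlier geometric construction of Markov traces for non-real groups, and of
no earlier formula of Gomi's type for the exceptional groups listed above.

Several ideas that we use come from elsewhere. Taking traces of a diagram
automorphism to obtain unequal parameters is due to Lusztig \cite{Lu03}.
Cyclic group actions on the homology of periodic links are studied in
\cite{BPY}. That periodic braids should lead to cyclotomic Hecke algebras was
predicted by Brou\'e, Malle and Michel \cite{BMa,BMi}, in terms of the
cohomology of Deligne--Lusztig varieties. Eteve \cite{Ete} recently proved
that the Ext-algebras of these cohomology complexes are concentrated in
degree zero. Proposition \ref{dimension} is an algebraic counterpart of his
theorem, which we prove directly and use as a tool. Our contribution is the
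two-variable trace, its Markov property and its weights.

Sections \ref{sec:trace}--\ref{sec:hecke}, including the Markov condition,
apply to all finite Coxeter groups. We do not prove the formula for the
weights for non-crystallographic groups or for the Suzuki and Ree twists.

\subsection{Braid groups and Hecke algebras}\label{sec:braid}

Let $(W,S)$ be a finite Coxeter system of rank $n$, and let $V\cong V^*$ be
its complexified reflection representation. Let $\phi$ be a real isometry of
$V$ preserving the fundamental chamber. For $J\subset S$, let $V_J$ be the
span of the roots of $W_J$. If $y\in W\phi$ preserves a subspace $U$, put
\[
\mu(y|U)=\frac{\det(1+qt\,y\,|\,U)}{\det(1-q\,y\,|\,U)},
\qquad \mu(y)=\mu(y|V).
\]
Let $\Br$ be the Artin group of $W$, with generators $\sigma_s$ and full
twist $\bp$. The group $\widehat\Br=\Br\rtimes\langle\phi\rangle$ is the
orbifold fundamental group of $V^{reg}/W\langle\phi\rangle$. We write
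$\bar b$ for the image of $b\in\widehat\Br$ in $W\langle\phi\rangle$.

Fix $\gamma\in W\phi$ and $x\in V^{reg}$ with $\gamma x=\zeta x$, where
$\zeta=e^{2\pi i\nu}$. These data determine three objects
\cite{Sp,DLo,LS,BMi}:
\begin{itemize}
\item A {\bf complex reflection group} $W_\gamma=C_W(\gamma)$. It acts on the
$\zeta$-eigenspace $V_\gamma$ of $\gamma$, whose dimension we call $r$. Its
mirrors are the intersections of $V_\gamma$ with the mirrors of $W$. The
quotient $Y=V_\gamma/W_\gamma$ is the fixed locus of $\zeta^{-1}\phi$ in
$Z=V/W$.
\item A {\bf braid group} $\Br_\gamma=\pi_1(Y^{reg},x)$, which maps to
$\Br=\pi_1(Z^{reg},x)$. We use the same letter for an element and its image.
A meridian $\bs\in\Br_\gamma$ around the image of a mirror is called a
{\bf braid reflection}.
\item A {\bf periodic braid} $\bg\in\Br\phi$, given by the path
$e^{2\pi i\nu\theta}x$ for $0\le\theta\le1$. It commutes with $\Br_\gamma$.
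If $\gamma$ has order $d$, then $\bg^d=\bp^{\nu d}$.
\end{itemize}

A {\bf parabolic subgroup} of $\Br$ or $\Br_\gamma$ is a conjugate of the
image of a local fundamental group at a point of $Z$ or $Y$. At a point of
$Y$ we may assume, after conjugation, that the local subgroup of $\Br$ is a
standard one $\Br_J$. Then $\gamma_J=\gamma|_{V_J}$ is regular for $W_J$, and
the local fundamental group of $Y^{reg}$ is $\Br_{\gamma_J}$. Projecting a
tubular neighbourhood of the stratum to $V_J$ shows that
\begin{equation}\label{local}
\text{$\bg$ and $\bg_J$ induce the same automorphism of $\Br_J$.}
\end{equation}

A {\bf cyclotomic Hecke algebra} of $W_\gamma$ \cite{BMa,BMR} is a quotient
of the group algebra of $\Br_\gamma$ over $\overline{\C(q)}$ by relations
\[
\prod_{j=0}^{e-1}\bigl(\bs-\exp(2\pi ij/e)\,(q/\zeta)^{m_{\bs,j}}\bigr)=0,
\qquad m_{\bs,j}\in\mathbb{Q}.
\]
There is one relation for each conjugacy class of braid reflections, and $e$
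is the order of $\bar\bs$. Such an algebra has dimension $|W_\gamma|$
\cite{Eti}.

We call $(W,\phi)$ {\bf crystallographic} if it comes from a Dynkin diagram
with an automorphism. In this case, let $G$ be a corresponding quasi-split
semisimple group over $\mathbb{F}_q$, with Frobenius $\Fr$. For $y\in W\phi$,
let $\DL_y=R_T^G(1)$ be the Deligne--Lusztig character of a torus on whose
characters $\Fr$ acts as $qy$. For an irreducible character $\rho$ of
$G^{\Fr}$, put
\begin{equation}\label{varpi}
\varpi_\rho(q,t)=\frac1{|W|}\sum_{y\in W\phi}\langle\rho,\DL_y\rangle\,\mu(y)
=\sum_{\psi}\{\rho,\psi\}\,M_\psi(q,t).
\end{equation}
Here $\psi$ runs over the $\phi$-stable irreducible characters of $W$, each
with a chosen real extension to $W\langle\phi\rangle$, and
$M_\psi=|W|^{-1}\sum_y\psi(y)\mu(y)$ is the {\bf Molien series}. The number
$\{\rho,\psi\}$ is the multiplicity of $\rho$ in the almost character
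$|W|^{-1}\sum_y\psi(y)\DL_y$. It is independent of $q$, and it is the entry
of Lusztig's Fourier matrix, taken with the sign of
\cite[Theorem 4.23]{Lu84}.

\subsection{A categorified trace with symmetry}\label{sec:trace}

Let $R=\C[V]$, with linear forms in degree $1$, and let
$\theta_s=R\otimes_{R^s}R$. We write $\otimes_R$ as juxtaposition. For a
graded automorphism $g$ of $R$, let $R_g=Rg$ be the bimodule with $gf=g(f)g$.

The Rouquier complex of $\sigma_s$ is $[\theta_s(1)\to R(1)]$, placed in
degrees $0$ and $1$, and that of $\phi$ is $R_\phi$. Products and inverses
give a complex $F_b$ for every $b\in\widehat\Br$ \cite{Ro}. Its cohomology is
$R_{\bar b}$ in degree $0$, and we fix this identification. Since $F_b$ is
invertible, its degree zero endomorphisms are scalars up to homotopy. So
there is a unique homotopy class of equivalences $F_bF_{b'}\simeq F_{bb'}$
inducing $R_{\bar b}R_{\bar b'}=R_{\bar b\bar b'}$, and these equivalences are
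associative.

For a complex $X$, put
\[
\bH(X)=H^*(\HH_*X),\qquad \bE(X)=H^*(\HH^*X),
\]
where Hochschild (co)homology is applied term by term. For bimodules free on
each side, $\HH_*(MN)=\Tor_*^{R\otimes R}(M,N)$ is symmetric in $M$ and $N$.
Hence each $g\in\widehat\Br$ gives an isomorphism
\[
g_*\colon\bH(F_b)\cong\bH(F_bF_g^{-1}F_g)\cong\bH(F_gF_bF_g^{-1})
\cong\bH(F_{gbg^{-1}}),
\]
and $(gg')_*=g_*g'_*$. This is the action used in Definition \ref{def}. Since
$\bg_*$ commutes with $g_*$ for $g\in\Br_\gamma$, the function $\Tr_\gamma$
is a trace. For the same reason, it is unchanged if $\bg$ and $b$ are
conjugated simultaneously.

There is a spectral sequence from $\bH(F_b)$ to
$\HH_*(R_{\bar b})=\Omega^*(V^{\bar b})$. The maps defining $g_*$ are maps of
spectral sequences, and by our normalization they induce the natural action
of $\bar g$ in the limit. In particular, $g_*=\bar g$ on
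$\bH(R)=\Omega^*(V)$.

The space $\bE(X)$ consists of the morphisms $R\to X$ in the homotopy
category of complexes, when all $\Ext$-classes of bimodules are allowed as
morphisms. Tensor product therefore gives a cup product
$\bE(X)\otimes\bE(X')\to\bE(XX')$, and conjugation by $F_g$ respects it. In
particular, $\bH(X)$ and $\bE(X)$ are modules over $E=\bE(R)=E(V)$, where
$E(U)=\Sym U\otimes\bigwedge U$. Evaluation on the volume form in $\HH_n(R)$
gives the usual isomorphism $\HH^k\cong\HH_{n-k}$. By naturality, it
intertwines conjugation by $F_g$ with $\det(\bar g)g_*$. So we may compute
$\Tr_\gamma$ on $\bE$, and both actions are semilinear for the natural action
of $\bar g$ on $E$. Finite generation over $R$ shows that
$\Tr_\gamma(b)\in\C(q)[t]$.

\begin{lem}\label{basic}
Let $b\in\Br_\gamma$.
\begin{enumerate}
\item We have $\Tr_\gamma(1)=\mu(\gamma)$ and $\Tr_\gamma(b)|_{t=-1}=1$.
\item The function $\tau(b)=\det(1-q\gamma)\Tr_\gamma(b)|_{t=0}$ is a Laurent
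polynomial in $q$. Its value at $q=\zeta$ is $1$ if $\bar b=1$, and $0$
otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the spectral sequence. For (2), choose finite graded
free resolutions of the $R$-modules $H^i(\HH_0F_b)$, and lift $\bg_*$ to
semilinear maps on them. Then $\tau(b)$ is the supertrace of $q^{\deg}\bg_*$
on the fibres at the origin.

For $q=\zeta$, this operator covers an automorphism of $V$ that fixes
$V_\gamma$ pointwise. Its supertrace on fibres is a polynomial function on
$V_\gamma$ of degree zero, so we may evaluate it at $x$ instead. Once the
discriminant is inverted, $\theta_s$ splits and $F_b$ is homotopy equivalent
to $R_{\bar b}$. The fibre of $\HH_0(R_{\bar b})$ at $x$ is $\C$, with
trivial action, if $\bar b=1$. It is zero otherwise.
\end{proof}

\begin{lem}\label{permute}
Suppose that conjugation by $g\in\widehat\Br$ permutes
$\{\sigma_s:s\in J\}$. On complexes of Soergel bimodules for $W_J$, the
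functors $X\mapsto F_gXF_g^{-1}$ and $X\mapsto R_{\bar g}XR_{\bar g}^{-1}$
are related by a zigzag of natural homotopy equivalences. This zigzag lifts
their identification in the derived category, and it identifies the two
induced maps on $\bE$.
\end{lem}

\begin{proof}
Up to a scalar there is only one nonzero morphism
$R(1)[-1]\to F_{\sigma_s}$ of degree zero, and its cone is $\theta_s(1)$. So
conjugation by $F_g$ permutes the $\theta_s$ with $s\in J$, up to homotopy.
Hence, for any Soergel bimodule $M$ of $W_J$, the complex $C=F_gMF_g^{-1}$ is
the direct sum of a bimodule in degree $0$ and a contractible complex. The
maps $C\leftarrow\tau_{\le0}C\to H^0(C)=R_{\bar g}MR_{\bar g}^{-1}$ are
therefore homotopy equivalences. They are natural in $M$, so they extend to
complexes. The resulting map $\Ext^*(R,M)\to\Ext^*(R,H^0(C))$ can be computed
in the derived category, where $F_g=R_{\bar g}$.
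\end{proof}

In the situation of \eqref{local}, write $\bg_J=\beta_J\phi_J$ with
$\beta_J\in\Br_J$. Then Lemma \ref{permute} applies to $g=\beta_J^{-1}\bg$. A
Soergel bimodule for $W_J$ is the tensor product of one over $\C[V_J]$ with
$\C[V_J^\perp]$, so the K\"unneth formula gives
\begin{equation}\label{restrict}
\Tr_\gamma(a)=\mu(\gamma|V_J^\perp)\,\Tr_{\gamma_J}(a)
\qquad\text{for }a\in\Br_{\gamma_J}.
\end{equation}

\subsection{The Markov condition}\label{sec:markov}

In this section $W$ is irreducible. For a braid reflection $\bs$ and a
subgroup $\Br'\subset\Br_\gamma$, the {\bf Markov condition} is
\begin{equation}\label{M}
\Tr_\gamma(a\,\bs^{\pm1})=z_\pm(\bs)\Tr_\gamma(a)
\quad\text{for all }a\in\Br',\qquad
z_\pm(\bs)=\frac{\Tr_\gamma(\bs^{\pm1})}{\Tr_\gamma(1)}.
\end{equation}

\begin{thm}\label{markov}
\leavevmode
\begin{enumerate}
\item For every maximal parabolic subgroup $\Br'\subset\Br_\gamma$, condition
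\eqref{M} holds for some braid reflection $\bs$ whose image in $W_\gamma$ is
not in the image of $\Br'$.
\item Suppose that $W_\gamma$ can be generated by $r$ reflections. Then
$\Br_\gamma$ is generated by braid reflections $\bs_1,\dots,\bs_r$ such that,
for each $i$, condition \eqref{M} holds for $\bs_i$ and
$\langle\bs_j:j\ne i\rangle$. For $\gamma=\phi$ one can take the Artin
generators.
\end{enumerate}
\end{thm}

In general $\Br'$ and $\bs$ are not given to us inside disjoint standard
parabolic subgroups of $\Br$. We first prove a product formula that allows
for this, and then use the discriminant to find $\bs$.

Let $P$ and $P'$ be parabolic subgroups of $\Br$ whose root spans $U$ and
$U'$ meet trivially. Let $\CC_P$ be the thick subcategory generated by the
shifts of the $F_a$ with $a\in P$. For $X\in\CC_P$, the K\"unneth formula
gives $\bE(X)=\bE_P(X)\otimes E(U^\perp)$, where $\bE_P$ is computed over
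$\C[U]$. Let $X'\in\CC_{P'}$, and let the even and odd generators $v$ of $E$
act on $\bE(X)\otimes\bE(X')$ by $v\otimes1-1\otimes v$. This module is free,
because $V\to U^\perp\oplus U'^\perp$ is injective: one checks this after
filtering by the degree in $E(U^\perp\oplus U'^\perp)$. The same filtration
identifies its quotient by the generators as
\begin{equation}\label{tensor}
\bE(X)\otimes_E\bE(X')\cong\bE_P(X)\otimes\bE_{P'}(X')\otimes E(C),
\end{equation}
where $C$ is a complement to $V$ in $U^\perp\oplus U'^\perp$. In particular,
the left side is a cohomological functor of each variable.

Call $(X,X')$ {\bf split} if the cup product
$\bE(X)\otimes_E\bE(X')\to\bE(XX')$ is bijective. We also apply this term to
pairs of braids. It is invariant under simultaneous conjugation. If $a\in P$
and $b\in P'$ come from $\Br_\gamma$ and $(a,b)$ is split, then the freeness
above gives
\begin{equation}\label{product}
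\Tr_\gamma(ab)\,\Tr_\gamma(1)=\Tr_\gamma(a)\,\Tr_\gamma(b).
\end{equation}

\begin{lem}\label{standard}
If $J,J'\subset S$ are disjoint, then every pair in $\Br_J\times\Br_{J'}$ is
split.
\end{lem}

\begin{proof}
We may assume that $J'=S\setminus J$, so that $C=0$ in \eqref{tensor}. By the
five lemma it suffices to treat single bimodules $M=M_0\otimes\C[V_J^\perp]$
and $N=N_0\otimes\C[V_{J'}^\perp]$. The argument for \eqref{tensor} shows
that $M_0\otimes_\C N_0\to MN$ is bijective. Hochschild cohomology is
computed by the Koszul complex $\bigwedge V\otimes M$, on which the cup
product is given by wedge and tensor product. Since $V=V_J\oplus V_{J'}$, the
map
\[
\textstyle(\bigwedge V_J\otimes M_0)\otimes(\bigwedge V_{J'}\otimes N_0)
\longrightarrow\bigwedge V\otimes MN
\]
is an isomorphism of complexes.
\end{proof}

Given a family $(\delta_v)_{v\in\Lambda}$ in $\Br$ and $I\subset\Lambda$, let
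$P_I=\langle\delta_v:v\in I\rangle$. Call the family a {\bf Markov system}
if, whenever $v\in I\subset\Lambda$, the triple
$(P_I,P_{I\setminus v},\delta_v)$ is conjugate to a triple
$(\Br_J,\Br_{J\setminus s},\sigma_s)$ with $s\in J\subset S$. The roots of
the reflections $\bar\delta_v$ are then linearly independent.

\begin{lem}\label{split}
Let $I$ and $I'$ be disjoint subsets of a Markov system, and let
$a\in P_{I'}$ and $b\in P_I$. Then $(a,b)$ is split in each of these cases:
\begin{enumerate}
\item $b$ is a product of elements $\delta_v^{\pm1}$ with distinct $v\in I$;
\item all components of $P_I$ are of type $A$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{standard}, the pair $(c,\delta_v^{\pm1})$ is split for every
$c\in P_{\Lambda\setminus v}$. By associativity, if $(c,c')$ is a split pair
in $P_{\Lambda\setminus v}$, then $(c,c'\delta_v^{\pm1})$ is split. This
proves (1).

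For (2) we use induction on $|I|$. The transpositions $\bar\delta_v$ with
$v\in I$ are the edges of a forest. Choose $v$ to be an edge ending in a
leaf. The corresponding $s$ is an end vertex of $J$, so each element of $W_J$
has a reduced word containing $s$ at most once. Thus $\CC_{P_I}$ is generated
by the complexes of the braids $b'$ and $b'\delta_vb''$, where
$b',b''\in P_{I\setminus v}$. It suffices to treat these. The pairs $(a,b')$
and $(a,b'b'')$ are split by induction. Conjugating the second gives the
split pair $(b''ab''^{-1},b''b')$. Hence $(b''ab''^{-1},b''b'\delta_v)$ is
split, and this pair is conjugate to $(a,b'\delta_vb'')$.
\end{proof}

A {\bf dual system} is an $n$-tuple obtained from the standard generators of
$\Br$ by Hurwitz moves and conjugation. By
\cite[Lemma 1.4.2, Proposition 1.6.1, Theorem 2.2.5]{Be03}, it can be
conjugated so that its last member is some $\sigma_s$ and its other members
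form a dual system of $\Br_{S\setminus s}$. It follows that a dual system is
a Markov system. Indeed, Hurwitz moves bring the members indexed by $I$ to
the front without changing them. Further moves bring $\delta_v$ to the end of
this block, at the cost of conjugating it by an element of
$P_{I\setminus v}$. One then removes members from the end, one at a time.

Choose basic invariants of $W$ that are eigenvectors for $\phi$. Write $z+u$
for the point of $Z$ obtained from $z$ by adding $u\in\C$ to the invariant of
highest degree. The discriminant $\Delta(z+u)$ is monic of degree $n$ in $u$,
up to a constant. Its multiset of roots defines the {\bf Lyashko--Looijenga
map} $\LL\colon Z\to\Sym^n\C$. We use the following facts from
\cite[\S\S5--8]{Be15}.
\begin{itemize}
\item[(L1)] The map $\LL$ is finite. The multiplicity of $0$ in $\LL(z)$ is
the rank of the stabilizer in $W$ of a point above $z$.
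\item[(L2)] A path in $\Sym^n\C$ along which points may collide, but never
separate, has a unique lift with any given starting point.
\item[(L3)] Suppose that $\LL(z)$ consists of $n$ distinct nonzero points.
The meridians in the line $z+\C$ along non-crossing paths from $0$ to these
points form a dual system.
\end{itemize}
We also use Zariski's observation that the fundamental group of the
complement of a hypersurface monic in $u$ is generated by the meridians in a
generic $u$-line. It holds locally as well.

\begin{proof}[Proof of Theorem \ref{markov}]
For $\gamma=\phi$, the Artin generators lie in the subgroups $\Br_J$, where
$J$ runs over the $\phi$-orbits in $S$. So Lemma \ref{standard} and
\eqref{product} apply. The theorem is trivial for $r=1$, and we now assume
that $r\ge2$.

The automorphism $\zeta^{-1}\phi$ of $Z$ multiplies $u$ by a root of unity
$\eta$. So $\LL(z)$ is a union of $\eta$-orbits when $z\in Y$. By uniqueness
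in (L2), an $\eta$-symmetric motion of these points lifts to a path in $Y$.
By (L1), moving the nonzero points does not change the stratum. Hence
\begin{equation}\label{orbits}
\dim(\text{stratum of $z$ in $Y$})\ \ge\
\#\{\text{nonzero $\eta$-orbits in }\LL(z)\}.
\end{equation}
Since $\LL$ is finite, there are exactly $r$ nonzero orbits for general
$z\in Y$. Call $z\in Y^{reg}$ \emph{generic} if this is so and distinct points
of $\LL(z)$ lie on distinct rays. Generic points are dense.

Let $z$ be generic. Perturb it in $Z$ to separate multiple points, and follow
the rays. By (L3) we obtain a dual system, divided into blocks
$I_1,\dots,I_r$ according to the orbits. Now shrink the $i$-th orbit radially
to $0$. This motion lifts to a path in $Y$, and by \eqref{orbits} the path
ends on a stratum of codimension one. It thus defines a braid reflection
$\bs_i$. The local subgroup of $\Br$ at the endpoint is $P_{I_i}$, so
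$\bs_i\in P_{I_i}$.

For (1), let $\Br'$ be the local group at $z_0\ne0$, and choose a generic $z$
close to $z_0$. Then $\Br'$ maps into $P_{I'}$, where $I'$ is the union of the
blocks whose points are close to $0$. By (L1) there is another block $I=I_i$,
and we put $\bs=\bs_i$. The images of $P_I$ and $P_{I'}$ in $W$ meet
trivially, so $\bar\bs$ is not in the image of $\Br'$.

\emph{Suppose that $\eta=1$.} Then the line $z+\C$ lies in $Y$ and meets its
reduced discriminant transversally. The braid $\bs_i$ is the loop in this
line around the $i$-th point. It is therefore the product of the $\delta_v$
with $v\in I_i$, each taken once. These loops generate $\Br_\gamma$. Lemma
\ref{split}(1) and \eqref{product} prove both parts.

\emph{Suppose that $\eta\ne1$.} If $P_I$ or $P_{I'}$ has all components of
type $A$, then (1) follows from Lemma \ref{split}(2), as \eqref{product} is
symmetric in $a$ and $b$. This always happens when $W$ is classical.
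Otherwise two components not of type $A$ would together generate a subgroup
of type $B_k\times B_l$ or $D_k\times D_l$. Such a subgroup is not parabolic,
whereas every subset of a Markov system generates a parabolic subgroup.

Counting ranks leaves only $W=E_8$, $F_4$ and $H_4$. Their degrees show that
the cases with $\eta\ne1$ and $r\ge2$ are the following. The last row gives
the pointwise stabilizers in $W$ of the mirrors of $W_\gamma$, one for each
orbit.
\[
\begin{array}{c|ccc|cc|c}
W& & E_8 & & \multicolumn{2}{c|}{F_4\ (\phi\neq1)} & H_4\\ \hline
W_\gamma&G_{31}&G_9&G_{10}&G_{12}&I_2(8)&G_{22}\\
\text{stabilizers}&A_1^2&A_1^4,\ D_4&A_2^2,\ D_4&A_1^2&A_1^2,\ B_2&A_1^2
\end{array}
\]
Only $G_9$, $G_{10}$ and $I_2(8)$ remain. Here $r=2$, and it suffices to find
a generic $z$ for which $\bs_1$ and $\bs_2$ belong to different orbits of
mirrors. Then one of the two blocks is of type $A$, and each maximal
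parabolic subgroup is conjugate to $\langle\bs_1\rangle$ or
$\langle\bs_2\rangle$.

Each orbit of mirrors occurs for some generic $z$. Any two generic points are
joined by a path along which the two $\eta$-orbits stay distinct and nonzero.
When they cross a common ray, the inner one can still be shrunk radially, so
its mirror does not change. Thus the two mirrors change one at a time, and
the required $z$ exists. This proves (1).

In these three cases $\bs_1$ and $\bs_2$ generate $\Br_\gamma$. Indeed,
$Y^{reg}/\C^\times$ is a sphere with two punctures and one cone point, and
the two radial paths form an arc joining the punctures. Let $c_1,c_2$
represent the two orbits, and let $k$ be the order of $\eta$. Along the arc,
$\lambda=(c_1/c_2)^k$ runs through a ray, whose direction we may take to be
general. The function $\lambda+\lambda^{-1}$ on the sphere is then injective
on the arc, so the arc is simple, and it misses the cone point. Hence $\bs_1$
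and $\bs_2$ generate the orbifold fundamental group, which is a quotient of
$\Br_\gamma$ by a central subgroup. So $\langle\bs_1,\bs_2\rangle$ contains
the commutator subgroup. It also surjects onto the abelianization.

By the classification of regular elements \cite{Sp}, only one other case with
$\eta\ne1$ and $r\ge2$ satisfies the hypothesis of (2). It is
$W_\gamma=G(d,1,r)$ in $W=S_{dr+1}$. Here $\Br_\gamma$ consists of the
rotation-symmetric braids on a central point and $r$ concentric rings of $d$
points. The half twists along the radial edges form a Markov system, as do
those along the edges of any planar tree. The $i$-th standard generator of
$\Br_\gamma$ lies in the subgroup generated by the edges joining ring $i$ to
ring $i-1$, where ring $0$ is the centre. Lemma \ref{split}(2) completes the
proof.
\end{proof}

\begin{remark}
When $\eta=1$ the constants are explicit. Let $U$ be the root span of $P_I$.
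In rank one, $\bE(F_\sigma)$ and $\bE(F_\sigma^{-1})$ are one-dimensional, in
Hochschild degrees $0$ and $1$ respectively. By Lemma \ref{split}(1),
$\bE(F_\bs^{\pm1})$ is a shift of $E(U^\perp)$. Lemma \ref{basic}(1)
determines the contribution of its generator, and we get
\[
z_-(\bs)=\mu(\gamma|U)^{-1},\qquad z_+(\bs)=(-t)^{\dim U}z_-(\bs).
\]
For $\gamma=1$, these formulas and \eqref{restrict} are the Markov relations
of \cite[Theorem 6]{WW}. The elements called $\sigma_s$ and $t$ there are our
$q^{1/2}\sigma_s$ and $q^{1/2}t$. For the element of order $3$ in $E_8$ we
get $z_-=(1+q+q^2)/(1-qt+q^2t^2)$ and $z_+=t^2z_-$.
\end{remark}

\begin{question}
Whenever Lemma \ref{split}(2) applies, \eqref{M} extends to all powers of
$\bs$. Does it also extend to all powers for $G_8$ in $F_4$ and for $G_{16}$
in $H_4$, where neither block is of type $A$?
\end{question}

\subsection{Hecke algebras and twisted Hochschild homology}\label{sec:hecke}

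We next show that $\Tr_\gamma$ factors through a flat deformation of
$\C W_\gamma$.

Let $\CC$ be the dg category of bounded complexes of Soergel bimodules, with
morphisms of all internal degrees. For $q\in\C^\times$, let $[q]$ be the
automorphism of $R$ that multiplies linear forms by $q$. Let $\Phi_q$ be
conjugation by $F_{\bg}R_{[q]}$, and put
\[
\KK_q=\HH_0\bigl(\CC,\Hom(\Phi_q-,-)\bigr).
\]
By a {\bf pair} we now mean a complex $X$ with a chain map
$f\colon\Phi_qX\to X$. Pairs can be multiplied, and each pair has a class in
$\KK_q$. An element $b\in\Br_\gamma$ gives a pair, also written $b$. Its
complex is $F_b$, and its map is the equivalence inducing the obvious
isomorphism on cohomology.

Let $T$ be an additive functor from Soergel bimodules to finite-dimensional
super vector spaces. Suppose that it has natural maps $T(MN)\to T(NM)$ and
$T(M)\to T(R_{[q]\phi}MR_{[q]\phi}^{-1})$. These give a natural chain map
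$T(X)\to T(\Phi_qX)$. Let $L_T(X,f)$ be the supertrace of its composite with
$T(f)$. By cyclicity of the supertrace, $L_T$ defines a linear form on
$\KK_q$. So does $(X,f)\mapsto L_T((X,f)\cdot b)$, for each $b\in\Br_\gamma$.

If $q$ is not a root of unity, the same applies to $T=\HH_k$. In this case
the operators are $[q]\phi$-semilinear endomorphisms of finitely generated
graded $R^W$-modules. Their graded traces $\sum_ju^j\tr_j$ are rational in
$u$ and regular at $u=1$, and we use the value there as the trace. It is
still cyclic. With this convention,
\begin{equation}\label{lefschetz}
\Tr_\gamma(b)=\sum_kt^kL_{\HH_k}(b).
\end{equation}

\begin{prop}\label{dimension}
For all but finitely many $q$, we have $\dim\KK_q\le|W_\gamma|$.
\end{prop}

We use the following form of Kaledin's degeneration theorem
\cite[Theorem 1.3]{Ma}: the Hochschild homology groups of a smooth and proper
dg category over a commutative $\mathbb{Q}$-algebra are finitely generated
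projective modules.

\begin{proof}
Let $\Omega$ be the sum of the indecomposable Soergel bimodules, one for each
element of $W$, and let $A=\End(\Omega)$. The right action makes $A$ an
$R$-algebra, free of finite rank \cite{So}. It is smooth over $R$, since the
Rouquier complexes of the positive lifts of $W$ form a full exceptional
collection over $R$ \cite{LW}. By Morita invariance, $\KK_q=\HH_0(A,Q_q)$,
where $Q_q=\Hom(\Phi_q\Omega,\Omega)$ represents $\Phi_q^{-1}$.

We can represent $Q_q$ by a complex on which the two actions of $R\subset A$
differ exactly by $[q]\gamma$. It is enough to check the corresponding
statement for each factor of $\Phi_q$, since it passes to composites and
inverses. It is clear for left multiplication and for conjugation by
$R_{[q]\phi}$. Right multiplication by $F_{\sigma_s}^{-1}$ is represented by
the injective map $\Hom(\Omega,\Omega)\to\Hom(\Omega,\Omega\theta_s)$, and
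hence by its cokernel. There the two actions differ by $s$, because they do
so up to homotopy on $F_{\sigma_s}^{-1}$.

Write a bar for the derived fibre at $0\in V$. If $q^{-1}$ is not an
eigenvalue of $\gamma$, the graph of $[q]\gamma$ meets the diagonal of
$V\times V$ transversally at the origin. Therefore
$\KK_q=\HH_0(\bar A,\bar Q_q)$. A finite projective bimodule resolution of
$\bar A$ computes $\HH_*(\bar A,\bar Q_q)$ by a finite complex whose
differentials are Laurent polynomials in $q$. By semicontinuity, it suffices
to show that $\HH_*(\bar A,\bar Q_\zeta)$ has total dimension $|W_\gamma|$.

The automorphism $[\zeta]\gamma$ is trivial on $R'=\C[V_\gamma]$. So
$Q_\zeta$ induces an $R'$-linear autoequivalence $\Psi$ of the smooth and
proper $R'$-linear category $\mathcal D$ of perfect modules over
$A'=A\otimes_RR'$. Let $d$ be the order of $\gamma$. Then $\bg^d$ is central,
so Lemma \ref{permute} gives $Q_\zeta^{\otimes d}\simeq A$. This equivalence
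is $R$-linear, since both sides are bimodules in a single degree. Thus
$\Psi^d\simeq\mathrm{id}$.

The algebra $A'$ has no negative Hochschild cohomology. Hence the only
obstruction to a coherent action of $\Z/d$ on $\mathcal D$ is a class in
$H^3(\Z/d,Z(A')^\times)$. This class is the product of a class in $H^1$,
which is killed by $d$, with the generator of $H^2(\Z/d,\Z)$. That generator
becomes divisible by $d$ on inflation to $\Gamma=\Z/d^2$. So $\Gamma$ acts
coherently on $\mathcal D$, with its generator acting as $\Psi$.

In characteristic zero the crossed product $\mathcal D\rtimes\Gamma$ is again
smooth and proper over $R'$. Its Hochschild homology is
$\bigoplus_{i\in\Gamma}\HH_*(\mathcal D/R',\Psi^i)_\Gamma$, and $\Gamma$ acts
trivially on the term of its generator. By Kaledin's theorem,
$\HH_*(\mathcal D/R',\Psi)$ is projective over $R'$. We may therefore compute
the required dimension at $x$ instead of $0$. The fibre of $A$ at $x$ is a
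product of matrix algebras indexed by the bimodules $R_w$ with $w\in W$. The
functor $\Phi_\zeta$ permutes the factors by $w\mapsto\gamma w\gamma^{-1}$.
Each fixed factor contributes one dimension, and the others contribute
nothing.
\end{proof}

Choose a lift $b_w\in\Br_\gamma$ of each $w\in W_\gamma$, and let
$D=\det(\tau(b_wb_{w'}))$. Lemma \ref{basic} gives $D(\zeta)=\pm1$. Put
$\OO=\C[q^{\pm1},D^{-1}]$, and let $\Hec_\gamma$ be the quotient of
$\OO[\Br_\gamma]$ by the radical of the form $(h,h')\mapsto\tau(hh')$. Call
$q\in\C^\times$ {\bf good} if it is not a root of unity, $D(q)\ne0$, and the
bound of Proposition \ref{dimension} holds.

\begin{cor}\label{flat}
The algebra $\Hec_\gamma$ is free over $\OO$ with basis $(b_w)$, and its fibre
at $\zeta$ is $\C W_\gamma$. For good $q$, taking the class of $b$ identifies
its fibre $\Hec_{\gamma,q}$ with $\KK_q$. The trace $\Tr_\gamma$ factors
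through $\Hec_\gamma$. Over $\C(q)$, the map $\Br_{\gamma_J}\to\Br_\gamma$
induces a homomorphism $\Hec_{\gamma_J}\to\Hec_\gamma$.
\end{cor}

\begin{proof}
For $b\in\Br_\gamma$, there are unique $c_w\in\OO$ such that
$h_b=b-\sum c_wb_w$ satisfies $\tau(h_bb_{w'})=0$ for all $w'$. Let $q$ be
good. By \eqref{lefschetz}, the forms $\Tr_\gamma(-\cdot b')$ factor through
$\KK_q$ for all $b'\in\Br_\gamma$. So the classes of the $b_w$ are linearly
independent in $\KK_q$. By Proposition \ref{dimension} they form a basis, and
hence $h_b$ has class zero. There are infinitely many good $q$, so
$\Tr_\gamma(h_bb')=0$ identically. Thus the $h_b$ span the radical. At
$q=\zeta$ we have $h_b=b-b_{\bar b}$, by Lemma \ref{basic}.

Finally, \eqref{local} and Lemma \ref{permute} show that tensoring with
$\C[V_J^\perp]$ intertwines the functors $\Phi_q$ for $\gamma_J$ and
$\gamma$, and sends the pair $b$ to the pair $b$. It therefore induces a map
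between the two spaces $\KK_q$, which proves the last claim.
\end{proof}

\subsection{Character sheaves and Molien series}

From now on $(W,\phi)$ is crystallographic, and $W$ may be reducible. In this
section $q$ is a large good power of a fixed prime $p>5$. Let $B\subset G$ be
a Borel subgroup stable under $\Fr$, and fix an isomorphism
$\overline{\mathbb{Q}}_\ell\cong\C$.

Ho and Li \cite{HL} construct categories of graded $\ell$-adic sheaves on
stacks, with the six operations and a weight structure. They show that graded
sheaves on $B\backslash G/B$, under convolution $\star$, form a monoidal dg
category equivalent to bounded complexes of Soergel bimodules. A bimodule $M$
corresponds to a pure sheaf whose equivariant cohomology in degree $2j$ is
$M_j$. The functor $\Fr^*$ corresponds to conjugation by $R_{[q]\phi}$. It
suffices to check this on pure sheaves, which form an ordinary category, and
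there it follows by taking cohomology.

Let $\bK(X)$ be the sheaf on $G$ obtained from $X$ by averaging from
$B$-conjugation to $G$-conjugation. Both $\bK(X\star X')$ and
$\bK(X'\star X)$ are pushed forward from $X\boxtimes X'$ on
$(G\times G)/(B\times B)$, so they are naturally isomorphic. We need three
known facts.
\begin{itemize}
\item[(C1)] The part of weight $2j$ in $H_G^{2j-k}(\bK(M))$ is $\HH_k(M)_j$
\cite{WW08,WW}. This comes from the K\"unneth spectral sequence over
$R\otimes R$. The two cyclicity isomorphisms therefore correspond, as both
exchange the arguments of $\Tor^{R\otimes R}$.
\item[(C2)] The sheaf $\bK(M)$ is a sum of shifted simple unipotent character
sheaves. A simple one that is not a summand of $\bK_1=\bK(R)$ has no
equivariant cohomology \cite[Proposition 9]{WW}. If it is $\Fr$-stable, its
characteristic function is orthogonal to those of the summands of $\bK_1$
\cite[Theorem 25.2]{Lu86}.
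\item[(C3)] The space $\Hom(\Fr^*\bK_1,\bK_1)$ has a basis
$(\varphi_y)_{y\in W\phi}$ such that $\varphi_y$ acts on
$H_G^*(\bK_1)=\Omega^*(V)$ as $[q]y$ \cite[Proposition 12]{WW}. The
characteristic function of $\varphi_y$ is $\DL_y$ \cite{Lu90}.
\end{itemize}

Write $\bg=\beta\phi$ with $\beta\in\Br$, so that
$\Phi_qX=F_\beta\star\Fr^*X\star F_\beta^{-1}$. A pair $(X,f)$ need not give a
Frobenius structure on $X$. It does give one on $\bK(X)$, namely
\[
\Fr^*\bK(X)\cong\bK(\Fr^*X)\cong\bK(\Phi_qX)\xrightarrow{\ f\ }\bK(X).
\]
Let $\Xi(X,f)$ be its characteristic function, a class function on $G^{\Fr}$.
These maps come from natural transformations of exact functors and from chain
maps, so they respect the filtrations of complexes by their terms. Hence
$\Xi(X,f)(g)=L_T(X,f)$, where $T(M)$ is the total stalk cohomology of
$\bK(M)$ at $g$. It follows that $\Xi$ is a linear map on
$\KK_q=\Hec_{\gamma,q}$. It is a trace, for the same reason as $\Tr_\gamma$.

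\begin{prop}\label{molien}
We have $\Xi(1)=\DL_\gamma$. For $h\in\Hec_{\gamma,q}$,
\[
\Tr_\gamma(h)=\sum_{\rho\in\Irr G^{\Fr}}
\langle\Xi(h),\rho\rangle\,\varpi_\rho(q,t).
\]
\end{prop}

\begin{proof}
The Frobenius structure on $\bK_1$ given by the pair $1$ acts on cohomology
as $[q]\gamma$. By (C3) it is $\varphi_\gamma$, which proves the first claim.

The second claim says that $\Tr_\gamma(h)=\langle\Xi(h),\Theta\rangle$, where
$\Theta=|W|^{-1}\sum_y\mu(y)\DL_y$. For $h=b$, both sides are alternating
sums over the terms $M$ of $F_b$. By (C1) and \eqref{lefschetz}, it suffices
to show that for every $\varphi\colon\Fr^*\bK(M)\to\bK(M)$,
\begin{equation}\label{term}
\sum_kt^k\tr(\varphi\,|\,\HH_kM)=\langle\chi_\varphi,\Theta\rangle .
\end{equation}
Here $\chi_\varphi$ is the characteristic function, and the trace is
understood as in \eqref{lefschetz}.

The map $\varphi$ is triangular for the perverse filtration. So both sides
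depend only on its diagonal components on the simple summands. By (C2),
summands not occurring in $\bK_1$ contribute zero to both sides. The others
occur with even shifts, because all weights in (C1) are even, and such shifts
affect neither side. By linearity we are reduced to $\varphi_y$ on $\bK_1$.
The left side of \eqref{term} is then $\mu(y)$. The right side is
$\langle\DL_y,\Theta\rangle$, which equals $\mu(y)$ by the orthogonality of
Deligne--Lusztig characters.
\end{proof}

\begin{prop}\label{centre}
For every class function $c$ on $G^{\Fr}$ there is $n_c\in\Hec_{\gamma,q}$
such that $\Xi(n_ch)=c*\Xi(h)$ for all $h$. Here $*$ is convolution on
$G^{\Fr}$.
\end{prop}

\begin{proof}
By linearity, we may assume that $c$ is the characteristic function of a
conjugation-equivariant sheaf $\cA$ with an isomorphism
$\alpha\colon\Fr^*\cA\to\cA$. Indeed, equivariant local systems on conjugacy
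classes, extended by zero, give a basis of class functions.

If $X$ is $B\times B$-equivariant, so is its convolution $\cA*X$ on $G$.
Conjugation equivariance gives
$(\cA*X)\star X'\cong\cA*(X\star X')\cong X\star(\cA*X')$. Hence
$\Phi_q(\cA*X)\cong\Fr^*\cA*\Phi_qX$. So $\alpha$ makes $N=\cA*R$ into a
pair, and $N\cdot(X,f)=(\cA*X,\alpha*f)$.

We also have $\bK(\cA*X)\cong\cA*\bK(X)$. This is compatible with cyclicity,
since on both sides the cyclicity isomorphism is induced by
$(a,g,g')\mapsto(g'ag'^{-1},g',g)$. Grothendieck's trace formula now gives
$\Xi(N\cdot b)=c*\Xi(b)$, and we take $n_c$ to be the class of $N$ in
$\KK_q$.

There is one adjustment. The category of \cite{HL} also contains bimodules in
half-integral degrees, as a direct summand. We shift that part of $N$ to
integral degrees and count its class with a minus sign, which matches the
effect of an odd shift on characteristic functions.
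\end{proof}

\subsection{Character expansions}

By Corollary \ref{flat} and Tits' deformation theorem, $\Hec_\gamma$ is split
semisimple over a finite extension of $\C(q)$. Fix a place of this extension
above $\zeta$. It labels the irreducible characters as $\chi_q$, for
$\chi\in\Irr W_\gamma$.

\begin{thm}\label{weights}
There are distinct unipotent characters $\rho_\chi$ and signs
$\epsilon_\chi$, for $\chi\in\Irr W_\gamma$, such that
$\DL_\gamma=\sum_\chi\epsilon_\chi\chi(1)\rho_\chi$ and
\[
\Tr_\gamma(h)=\sum_{\chi\in\Irr W_\gamma}\epsilon_\chi\,\chi_q(h)
\sum_\psi\{\rho_\chi,\psi\}\,M_\psi(q,t).
\]
\end{thm}

\begin{proof}
Take $q$ as in the previous section, with $\Hec_{\gamma,q}$ semisimple. Each
$\lambda_\rho=\langle\Xi(-),\rho\rangle$ is a trace, and hence a linear
combination of the $\chi_q$. Apply Proposition \ref{centre} to the central
idempotent of $\rho$. We get an element $n_\rho$ with
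$\lambda_{\rho'}(n_\rho h)=\delta_{\rho\rho'}\lambda_\rho(h)$ for all $h$. It
acts as $1$ on every simple module occurring in $\lambda_\rho$, and as $0$ on
every simple module occurring in $\lambda_{\rho'}$ for $\rho'\ne\rho$. So no
$\chi_q$ occurs in two of these traces.

By Proposition \ref{molien}, $\lambda_\rho(1)$ is the multiplicity
$m_\rho=\langle\DL_\gamma,\rho\rangle$. Since $\gamma$ is regular, the number
of $\rho$ with $m_\rho\neq0$ is $|\Irr W_\gamma|$, by
\cite[Theorem 3.2]{BMM}. It follows that there is a bijection
$\chi\mapsto\rho_\chi$ onto these characters such that
\[
\lambda_{\rho_\chi}=\epsilon_\chi\chi_q,\qquad
\epsilon_\chi=m_{\rho_\chi}/\chi(1),
\]
and all other $\lambda_\rho$ vanish. Proposition \ref{molien} and
\eqref{varpi} give the stated formula at this value of $q$. The unipotent
characters and their multiplicities are parametrized independently of $q$.
Some bijection therefore occurs for infinitely many $q$, and for that
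bijection the formula holds identically.

It remains to show that $\epsilon_\chi=\pm1$. The elements of $W\phi$ whose
$\zeta$-eigenspace has maximal dimension are exactly the $W$-conjugates of
$\gamma$ \cite{Sp}. So, by \eqref{varpi}, the value of
$\det(1-q\gamma)\varpi_\rho(q,0)$ at $q=\zeta$ is $m_\rho/|W_\gamma|$. On the
other hand, Lemma \ref{basic} says that $\tau$ specializes to
$|W_\gamma|^{-1}\sum_\chi\chi(1)\chi$. Comparing coefficients gives
$\epsilon_\chi m_{\rho_\chi}=\chi(1)$, that is, $\epsilon_\chi^2=1$.
\end{proof}

Finally, the weights determine the relations in $\Hec_\gamma$. Let
$\Deg_\rho$ be the degree polynomial of a unipotent character $\rho$, and let
$a_\rho$ and $A_\rho$ be its valuation and its degree.

\begin{cor}\label{cyclotomic}
Over $\overline{\C(q)}$, the algebra $\Hec_\gamma$ is a cyclotomic Hecke
algebra of $W_\gamma$. Let $\bs$ be a braid reflection whose mirror has
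pointwise stabilizer $W_J$, and let $e$ be the order of $\bar\bs$. Then the
exponents $m_{\bs,j}$ are the numbers $-(a_\rho+A_\rho)/e$, where $\rho$ runs
over the constituents of $\DL_{\gamma_J}$.
\end{cor}

\begin{proof}
We first compute the action of $\bp$, using an equivariant form of the Serre
duality of \cite{GHMN,BT}. Write $F_w$ for the complex of the positive lift
of $w\in W$. By \cite{LW}, the complex $\Hom(F_w,F_{w'}^{-1})$ has cohomology
$R$ if $ww'=1$, and is acyclic otherwise. For a Soergel bimodule $M$, the
module $\HH_0(M)$ is free \cite[Corollary 11]{WW}, and hence dual to
$\Hom(M,R)$. So $H^*\HH_0(F_wF_{w'})$ is free of rank one if $ww'=1$, and is
zero otherwise.

Let $\xi$ be a homogeneous generator of $H^*\HH_0(F_{\bp})$. It is an
eigenvector of $\bg_*$. Evaluation on $\xi$ gives a natural map
$H^*\HH^0(X)\to H^*\HH_0(F_{\bp}X)$. This map is bijective for $X=R$, and
both sides vanish for $X=F_w^{-1}$ with $w\ne1$. These complexes generate, so
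it is always bijective. Hence the coefficient of $t^n$ in $\Tr_\gamma(b)$ is
$c(q)\Tr_\gamma(\bp b)|_{t=0}$, where $c(q)$ is independent of $b$.

By \eqref{varpi} and the formula for the degrees of Deligne--Lusztig
characters, we have $\varpi_\rho(q,0)=\Deg_\rho(q)\,\varpi_1(q,0)$. The
coefficient of $t^n$ in $\varpi_\rho$ is $(-1)^n\varpi_\rho(q^{-1},0)$. Also
$\varpi_\rho(q,-1)=\delta_{\rho,1}$, so Lemma \ref{basic}(1) shows that
$\rho=1$ corresponds to the trivial character of $\Br_\gamma$. Comparing
weights, we find that $\bp$ acts in $\chi_q$ by
\[
\Deg_\rho(q^{-1})/\Deg_\rho(q)=\pm q^{-a_\rho-A_\rho},
\qquad\rho=\rho_\chi .
\]
Here we use that $\Deg_\rho$ is a monomial times a product of cyclotomic
polynomials. This scalar equals $1$ at $q=\zeta$, so it is
$(q/\zeta)^{-a_\rho-A_\rho}$.

Now apply this to $\gamma_J$. The group $\Br_{\gamma_J}$ is generated by
$\bs$, and $\bs^e$ is the full twist of $\Br_J$. The algebra
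$\Hec_{\gamma_J}$ is generically semisimple of dimension $e$, and at
$q=\zeta$ the eigenvalues of $\bs$ become the $e$-th roots of unity. So $\bs$
satisfies the stated relation in $\Hec_{\gamma_J}$. By Corollary \ref{flat}
it does so in $\Hec_\gamma$. Thus $\Hec_\gamma$ is a quotient of a cyclotomic
Hecke algebra, and both have dimension $|W_\gamma|$.
\end{proof}

\end{document}
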